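# Embedding k-complexes in a fixed 2k-manifold, and Hilbert's tenth problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paták–Tancer and Skopenkov reduced embeddability of a $k$-complex in a $(k-1)$-connected $2k$-manifold to a special system of quadratic equations, and asked whether it is decidable. We prove a converse: every polynomial system is encoded by such an embedding problem. For $k\ge3$ and every fixed $(k-1)$-connected $2k$-manifold with nonzero intersection form, embeddability is polynomial-time equivalent to Hilbert's tenth problem over $\mathbb Q$. The mod 2 analogue is NP-complete. For every $k\ge3$ we also construct a closed $2k$-manifold for which embeddability is undecidable, using only Hilbert's tenth problem over $\mathbb Z$.

## 1. Introduction

Complexes are finite and simplicial. Throughout, $k\ge2$, and $M$ is a fixed compact connected PL $2k$-manifold, possibly with boundary. Let $\mathrm{Embed}(M)$ be the problem of deciding whether a given $k$-complex embeds in $M$. Our results hold for both PL and topological embeddings.

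Let $G$ be $\mathbb Z$ or $\mathbb Z_2=\mathbb Z/2$, with $M$ oriented if $G=\mathbb Z$. A general position map $g:K\to M$ is a *$G$-embedding* if the intersection number $g\sigma\cdot g\tau$ vanishes in $G$ for all disjoint $k$-simplices $\sigma,\tau$. Write $\lambda$ for the intersection form on $H_k(M;G)$. A homology class is *spherical* if it is represented by a map of $S^k$. If $M$ is $(k-1)$-connected, all classes are spherical.

For a ring $\mathcal O$, let $\mathrm{H10}(\mathcal O)$ be the problem of deciding whether a finite system of polynomial equations with integer coefficients has a solution in $\mathcal O$. Let $\mathbb Z_{(2)}$ be the ring of rationals with odd denominator.

### Previous results

For $k\ge3$, embeddability in $\mathbb R^{2k}$ is decided by the obstruction of van Kampen, Shapiro and Wu, which is computable in polynomial time [MTW]. Obstructions for other targets were developed by Harris [H], Krushkal [K] and Johnson [J].

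For $(k-1)$-connected $M$ and $k\ge3$, Paták and Tancer [PT] reduced $\mathrm{Embed}(M)$ to a system of quadratic Diophantine equations, and showed that $\mathbb Z_2$-embeddability is decidable. Skopenkov [S] gave criteria in terms of low-rank matrix completion. These extend criteria of Fulek–Kynčl and Bikeev for graphs, and also cover $G$-embeddings for $k=2$.

These papers leave the following questions open.

* For which $M$ is $\mathrm{Embed}(M)$ decidable? This is [PT, Question 9], and is called a major problem in [S, §1]. Paták and Tancer suspected that their equations are solvable algorithmically for sufficiently nice $M$.
* Are the criteria of [S, Corollaries 1.2, 1.3 and Theorem 1.5] decidable?
* Is $\mathbb Z_2$-embeddability decidable in polynomial time for $k>1$ [S, Remark 2.5(a)]?

### New results

**Theorem A (universality).** *Suppose that $\lambda$ is not identically zero on the spherical classes of $H_k(M;G)$. Put $\mathcal O=\mathbb Z_{(2)}$ if $G=\mathbb Z$, and $\mathcal O=\mathbb Z_2$ if $G=\mathbb Z_2$. From a polynomial system $\mathcal S$ one can construct in polynomial time a $k$-complex $K$ such that*
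$$K\text{ has a }G\text{-embedding in }M\iff \mathcal S\text{ has a solution in }\mathcal O.$$
*If $G=\mathbb Z$, $k\ge3$ and $M$ is simply connected, these conditions are also equivalent to embeddability of $K$ in $M$.*

**Theorem B (exact complexity).** *Let $M$ be $(k-1)$-connected.*

*(a) If the integral intersection form is nonzero, then $\mathbb Z$-embeddability in $M$ is equivalent to $\mathrm{H10}(\mathbb Q)$ under polynomial-time many-one reductions. For $k\ge3$, so is $\mathrm{Embed}(M)$.*

*(b) If the mod 2 intersection form is nonzero, then $\mathbb Z_2$-embeddability in $M$ is NP-complete.*

When the relevant form is zero, the known criteria are linear and take polynomial time. So Theorem B settles all remaining cases of these criteria for $k\ge2$.

**Theorem C (undecidability).** *For every $k\ge3$ there is a closed orientable $2k$-manifold $M$ for which $\mathrm{Embed}(M)$ is undecidable. For $k=208$ it can be chosen simply connected.*

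A recent preprint of OpenAI [O, Theorem 1.1] asserts that $\mathrm{H10}(\mathbb Q)$ is undecidable. We have not verified that result, and Theorems A–C do not use it. Combined with Theorem B, it gives the following classification.

**Corollary (assuming [O]).** *Let $k\ge3$ and let $M$ be closed and $(k-1)$-connected. Then $\mathrm{Embed}(M)$ is decidable if and only if $M$ is a homotopy sphere. In particular, it is undecidable for $S^k\times S^k$, $\mathbb HP^2$ and $\mathbb OP^2$.*

For $k=2$ our results concern $G$-embeddings only.

Several ideas below have precedents. Prescribing which pairs may cross is the idea behind the abstract topological graphs of Kratochvíl, Lubiw and Nešetřil. Modified van Kampen complexes appear in [FKT, Me]. Diophantine equations were encoded in extension problems in [CKMVW]. The scaling argument in §5 appears, for forms of rank one, in [S, Comment after Corollary 1.3].

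## 2. Standard facts

Call a PL map of a $k$-complex to the interior of $M$ *generic* if it is injective apart from finitely many transverse double points, whose preimages lie in open $k$-simplices. Every map can be approximated by a generic one.

For $k$-chains $a,b$, the number $ga\cdot gb$ is defined whenever the image of each chain misses the image of the boundary of the other. It is stable under small perturbations, so we make maps generic when convenient. In particular, a topological embedding yields a $G$-embedding.

Since $k\ge2$, a generic arc in $M$ misses a given $k$-dimensional polyhedron. We take connected sums of maps along thin tubes around such arcs, so the tubes create no intersections.

The *intersection function* of a generic map $g$ is $(\rho,\rho')\mapsto g\rho\cdot g\rho'$, defined on ordered pairs of disjoint oriented $k$-simplices. Let $\alpha$ be a $(k-1)$-simplex disjoint from a $k$-simplex $\rho$. Their *elementary coboundary* takes the value $[\rho':\alpha]$ at each pair $(\rho',\rho)$, the value $(-1)^k[\rho':\alpha]$ at $(\rho,\rho')$, and zero elsewhere. Here $[\rho':\alpha]$ is the coefficient of $\alpha$ in $\partial\rho'$. Let $\Delta$ be the $G$-span of the elementary coboundaries.

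**Fact 1** ([S, Lemmas 5.3, 5.5]; see also [J]). *The intersection functions of the generic maps in one homotopy class form a coset of $\Delta$.*

For maps to $\mathbb R^{2k}$, denote this coset by $\nu+\Delta$. A representative $\nu$ is computed in polynomial time by placing the vertices on the moment curve. Reflection negates intersection functions, so
$$2\nu\in\Delta.\tag{1}$$

**Fact 2** ([PT]; [S, Theorems 1.4, 1.5 and Lemma 3.1]). *Let $M$ be $(k-1)$-connected. Then $K$ has a $G$-embedding in $M$ if and only if there are classes $y_\rho\in H_k(M;G)$, indexed by the $k$-simplices, such that the function $(\rho,\rho')\mapsto\lambda(y_\rho,y_{\rho'})$ lies in $\nu+\Delta$.*

**Fact 3.** *Let $k\ge3$, let $M$ be simply connected, and let $P$ be a set of double points of a generic map $g:K\to M$. Suppose that, for any two disjoint $k$-simplices, the signs of their double points outside $P$ sum to zero. Then there is a PL map $K\to M$ which agrees with $g$ near $g^{-1}(P)$ and is injective apart from these double points.*

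This is the van Kampen–Shapiro–Wu theorem, usually stated for $P=\varnothing$; see [FKT, §2], [J] and [S, Theorem 2.3(a)]. Its proof is local. Pairs of opposite double points of disjoint simplices are removed by Whitney moves. Double points of adjacent or equal simplices are removed by coning. Each move takes place in an arbitrarily small neighbourhood of a 2-disc which meets the image only in its boundary. The boundary arcs can be chosen to avoid all other double points, so the points of $P$ are untouched.

## 3. Two constructions

### Allowing prescribed crossings

Let $X$ be a $k$-complex with a subcomplex $\Sigma$ of dimension less than $k$. Suppose that the components of $X\setminus\Sigma$ are oriented $k$-manifolds without boundary. We call them *sheets*, and also regard them as $k$-chains.

Let $R$ be a set of unordered pairs of sheets, where the two sheets in each pair have disjoint closures. An *$R$-drawing* is a generic map $g:X\to M$ with $g\rho\cdot g\rho'=0$ in $G$ for all $\{\rho,\rho'\}\in R$.

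Define $X_R$ as follows. For each pair of distinct sheets not in $R$, identify a vertex inside the first with a vertex inside the second. Subdivide beforehand so that all the chosen vertices are at edge distance at least three from one another. Then $X_R$ is a simplicial complex.

**Lemma 1.** *$X_R$ has a $G$-embedding in $M$ if and only if $X$ has an $R$-drawing.*

*Proof.* The sheets of a pair in $R$ still have disjoint closures in $X_R$. So a $G$-embedding of $X_R$, composed with the quotient map and perturbed, is an $R$-drawing.

Conversely, let $g:X\to M$ be generic. For each pair of distinct sheets not in $R$, push a finger of one through the other. Now each such pair has a double point.

For every unordered pair of sheets, possibly equal, choose a $k$-simplex in the closure of each. If the sheets are equal, choose the same simplex twice. If they are distinct and the pair is not in $R$, choose simplices containing the two vertices to be identified.

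A sheet is a connected manifold of dimension at least two. So its compactly supported orientation-preserving PL homeomorphisms act transitively on ordered tuples of distinct points of any given length. Precomposing $g$ with such homeomorphisms, we arrange that:

* the two vertices of each identification are the preimages of a double point;
* every other double point has its preimages in the interiors of the simplices chosen for its pair of sheets.

The map now descends to a generic map of $X_R$. Disjoint simplices can have intersecting images only if they are the simplices chosen for a pair in $R$. In that case their intersection number equals that of the two sheets. So if $g$ is an $R$-drawing, we obtain a $G$-embedding. ∎

### Forcing a nonzero intersection

Fix an integer $d\ge1$. When $G=\mathbb Z_2$, we always take $d=1$, read congruence modulo $2d$ as equality, and read "odd" as "equal to 1".

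Let $F$ be the $k$-skeleton of the simplex on $\{0,\dots,2k+2\}$. The $k$-faces not containing $0$ form complementary pairs
$$(\sigma^1,\tau^1),\dots,(\sigma^\ell,\tau^\ell).$$
Write $\sigma=\sigma^1$ and $\tau=\tau^1$, and orient all faces.

Form $F_d$ by replacing the open face $\tau$ with a $k$-cell, again called $\tau$, attached to the old boundary sphere by a map of degree $d$. Use an iterated suspension of the $d$-fold cover of a circle, so that $F_d$ is a polyhedron. Fix a triangulation of it. By *cells* we mean the new $\tau$ and the other original $k$-faces. Two cells are *disjoint* if their closures are.

The faces containing $0$ form a cone $V$, which contains the $(k-1)$-skeleton of $F$. For each cell $\rho\not\subset V$ there is a unique cycle $z(\rho)$ equal to $\rho$ plus a chain in $V$. Its class is spherical, since $F_d\simeq F_d/V$ is a wedge of $k$-spheres.

**Lemma 2.** *(a) For every odd $\omega$ there is a generic map $f:F_d\to\mathbb R^{2k}$ with $f\sigma\cdot f\tau=\omega d$, for which all other pairs of disjoint cells have intersection number zero.*

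*(b) Let $g:F_d\to M$ be generic, and suppose that all pairs of disjoint cells other than $\{\sigma,\tau\}$ have intersection number zero. Put $y_\rho=g_*z(\rho)$. Then*
$$g\sigma\cdot g\tau\equiv d+\lambda(y_\sigma,y_\tau)+d\sum_{a=2}^{\ell}\lambda(y_{\sigma^a},y_{\tau^a})\pmod{2d}.$$
*This remains true if $\sigma$ and $\tau$ are replaced by their connected sums with closed connected oriented $k$-manifolds.*

*Proof.* (a) The $2k$-sphere $\partial(\{0\}\cup\sigma)*\partial\tau$ contains all of $F$ except the open face $\tau$. Map that face to the cone over $\partial\tau$ with apex inside $\sigma$. Deleting a point outside the image gives a map $F\to\mathbb R^{2k}$ with exactly one double point, between $\sigma$ and $\tau$.

By Fact 1 and (1), every odd multiple of its intersection function is also realised. Precompose with the map $F_d\to F$ which has degree $d$ on $\tau$ and is the identity elsewhere.

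(b) For a generic map $h:F_d\to M$, put
$$I(h)=hz(\sigma)\cdot h\tau+d\sum h\rho\cdot h\rho'\pmod{2d}.$$
The sum runs over unordered pairs of disjoint cells, both different from $\tau$. Signs in this sum do not matter modulo $2d$. Note that $z(\sigma)$ consists of all the cells disjoint from $\tau$, with coefficients $\pm1$.

We claim that $I$ is a homotopy invariant. Apply Fact 1 and sum over the simplices in each cell. An elementary coboundary either has no effect on pairs of disjoint cells, or has the following effect up to an overall sign. For some cell $\rho$ and some $(k-1)$-face $\alpha$ of $F$ disjoint from $\rho$, it adds $[\rho':\alpha]$ to $h\rho'\cdot h\rho$ for all cells $\rho'$ disjoint from $\rho$.

If $\rho=\tau$, then $I$ is unchanged because $z(\sigma)$ is a cycle. If $\rho\ne\tau$, exactly two vertices of $F$ lie outside $\rho\cup\alpha$, so exactly two cells $\rho'$ contribute. Each contributes $\pm d$. The factor $d$ comes from the incidence number if $\rho'=\tau$, and from the definition of $I$ otherwise. This proves the claim.

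Write each cell $\rho\not\subset V$ as the connected sum of an unmodified cell and a closed manifold $N_\rho$, which is a sphere or the given summand. The complement of the punctured summands deformation retracts to $V$, so it is contractible. Hence $g$ is homotopic to a map that is constant on this complement.

It follows that $g$ is homotopic to a map $h$ of the following form. Take $f$ from (a), with $\omega=1$, inside a small ball of $M$. Then sum each $\rho\not\subset V$ with a map of $N_\rho$ which misses the ball and represents $y_\rho$. Setting $y_\rho=0$ for $\rho\subset V$, we have
$$h\rho\cdot h\rho'=f\rho\cdot f\rho'+\lambda(y_\rho,y_{\rho'})$$
for all disjoint cells. Thus $I(h)$ is the right side of the asserted congruence. By hypothesis, $I(g)$ is the left side. ∎

## 4. Realising rank-one matrix problems

Assume the hypothesis of Theorem A. Let $r\ge1$ be the rank of $\lambda$ on the subgroup of spherical classes. Ranks are taken over $\mathbb Q$ or $\mathbb Z_2$, as appropriate.

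There are $d\ge1$ and spherical classes $p_1,\dots,p_r,q_1,\dots,q_r$ with
$$\lambda(p_a,q_b)=d\,\delta_{ab}.\tag{2}$$
To find them, take a nonsingular $r\times r$ matrix of pairings of spherical classes and multiply by its adjugate, changing signs if necessary. Fix such a choice.

A *rectangle system* consists of an integer $n\ge2$ and nonempty sets $I_s,J_s\subset\{1,\dots,n\}$, for $s=1,\dots,m$, such that no rectangle $I_s\times J_s$ contains $(1,1)$ or $(2,2)$. Let $E_s$ be the indicator matrix of $I_s\times J_s$. Call $A\in G^{n\times n}$ *admissible* if
$$A=\sum_s c_sE_s+\operatorname{diag}(\omega_1,\dots,\omega_n)\tag{3}$$
for some $c_s\in G$ and some odd $\omega_i\in G$.

**Proposition 3.** *From a rectangle system one can construct in polynomial time a $k$-complex $K$ which has a $G$-embedding in $M$ if and only if there is an admissible matrix of rank one.*

### Construction

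Take disjoint copies $F^1,\dots,F^{n+r-1}$ of $F_d$. Denote the distinguished cells of $F^i$ by $\sigma_i^a,\tau_i^a$, with $\sigma_i=\sigma_i^1$ and $\tau_i=\tau_i^1$. The last $r-1$ copies will use up all but one unit of the rank of $\lambda$.

For each $s$, make two identifications:

* Choose $d$ small $k$-discs inside $\sigma_i$ for each $i\in I_s$. Identify all of them to one disc $D_s$.
* Choose one small $k$-disc inside $\tau_j$ for each $j\in J_s$. Identify all of them to one disc $D'_s$.

All chosen discs are disjoint, and all identifications preserve orientation. Call the result $X$. Let $\Sigma$ consist of the original $(k-1)$-skeleta and the boundaries of the discs.

Write $\sigma_i^\circ,\tau_j^\circ$ for the cells with the chosen discs removed. As chains in $X$,
$$\sigma_i=\sigma_i^\circ+d\sum_{s:\,i\in I_s}D_s,\qquad \tau_j=\tau_j^\circ+\sum_{s:\,j\in J_s}D'_s.\tag{4}$$
Call the sheets $\sigma_i^\circ,D_s$ *left*, the sheets $\tau_j^\circ,D'_s$ *right*, and the remaining cells *ordinary*.

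Let $R$ consist of all pairs of sheets with disjoint closures, except left–left pairs, right–right pairs and the pairs $\{D_s,D'_s\}$. Put $K=X_R$.

The construction uses polynomially many discs and identified vertices. Polynomially many stellar subdivisions, followed by a bounded number of barycentric subdivisions, provide enough interior simplices at mutual edge distance at least three. Using these as the discs makes $X$ simplicial. The same procedure supplies the vertices needed for $X_R$. So $K$ is constructed in polynomial time.

### From a drawing to a matrix

Suppose that $K$ has a $G$-embedding. By Lemma 1, $X$ has an $R$-drawing $g$. Put $c_s=gD_s\cdot gD'_s$ and $C=\sum_s c_sE_s$, extended by zero to indices greater than $n$. By (4),
$$g\sigma_i\cdot g\tau_j=dC_{ij}.$$
Also, an ordinary cell has intersection number zero with every cell disjoint from it in $\bigsqcup_iF^i$.

Define a matrix $B$, with rows $(i,a)$ and columns $(j,b)$, by
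$$B_{ia,jb}=\lambda\bigl(g_*z(\sigma_i^a),\,g_*z(\tau_j^b)\bigr).$$
All these classes are spherical, so $\operatorname{rk}B\le r$. The cells in the cones $V$ are ordinary. Hence, for $i\ne j$,
$$B_{i1,j1}=dC_{ij},\qquad B_{ia,jb}=0\ \text{ if }(a,b)\ne(1,1).\tag{5}$$
Lemma 2(b), applied to $F^i$, gives
$$B_{i1,i1}+d\sum_{a\ge2}B_{ia,ia}\equiv d(C_{ii}+1)\pmod{2d}.\tag{6}$$

For $i=1,2$ and for $i>n$ we have $C_{ii}=0$. For these $i$, the $i$-th diagonal block is nonzero by (6). By (5), $B$ is the direct sum of its submatrix with $i,j\le n$ and of $r-1$ nonzero blocks. So that submatrix has rank one. Write its entries as $\xi_{ia}\eta_{jb}$.

Given $i\le n$, choose $j\in\{1,2\}$ different from $i$. The $j$-th diagonal block is nonzero, so some $\eta_{jb}\ne0$. By (5), $\xi_{ia}=0$ for all $a\ge2$.

The sum in (6) therefore vanishes for $i\le n$. Now (5) and (6) show that $A_{ij}=B_{i1,j1}/d$, for $i,j\le n$, is an admissible matrix of rank one.

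### From a matrix to a drawing

Let $A$ be as in (3), of rank one, and put $C=\sum_s c_sE_s$, extended by zero. Write $A=xy^T$ with $x,y\in G^n$. Over $\mathbb Z$ this is possible because the columns generate a cyclic group. Set $\omega_i=1$ for $i>n$.

*Step 1.* By Lemma 2(a), map the $F^i$ into disjoint small balls of $M$ so that $\sigma_i$ and $\tau_i$ have intersection number $-\omega_id$, and all other disjoint pairs have intersection number zero. Then take connected sums with spheres outside these balls, as follows:

* for $i\le n$, sum $\sigma_i$ with a sphere representing $x_ip_1$, and $\tau_i$ with one representing $y_iq_1$;
* for $1\le a<r$, sum $\sigma_{n+a}$ with a sphere representing $p_{a+1}$, and $\tau_{n+a}$ with one representing $q_{a+1}$.

By (2) and (3), $\sigma_i$ and $\tau_j$ now have intersection number $dC_{ij}$ for all $i,j$. Disjoint pairs involving an ordinary cell still have intersection number zero.

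*Step 2.* For each $s$, choose a new small ball away from everything constructed so far. In its equatorial hyperplane, take two maps of $S^{k-1}$ with disjoint images and linking number $\pm c_s$. Span each by a singular disc above the hyperplane and by one below it.

With the appropriate sign, this gives oriented singular $k$-spheres $Y_s=Y_s^+\cup Y_s^-$ and $Z_s=Z_s^+\cup Z_s^-$ such that
$$Y_s^+\cdot Z_s^+=c_s,\qquad Y_s^-\cdot Z_s^-=-c_s,\qquad Y_s^\pm\cap Z_s^\mp=\varnothing.$$

For $i\in I_s$, sum $\sigma_i$ with $d$ copies of $Y_s$. For $j\in J_s$, sum $\tau_j$ with one copy of $Z_s$. Attach all tubes to the lower halves. Parametrise the cells so that all discs to be identified to $D_s$ map in the same way to $Y_s^+$, and all discs to be identified to $D'_s$ map in the same way to $Z_s^+$. The map then descends to $g:X\to M$, and
$$g\sigma_i^\circ\cdot g\tau_j^\circ=dC_{ij}-d\sum_sc_s(E_s)_{ij}=0.$$

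The image of $D_s$ misses every right sheet except $D'_s$. The image of $D'_s$ misses every left sheet except $D_s$. Ordinary sheets have acquired no new intersections. So a generic perturbation of $g$ is an $R$-drawing. Lemma 1 completes the proof of Proposition 3. ∎

## 5. Proofs of Theorems A and B

### Encoding a polynomial system

Introduce unknowns for intermediate results, and for copies of unknowns. This converts any polynomial system, in polynomial time, to the following normal form. There is a distinguished unknown $t_1=1$, and every other equation has one of the forms
$$t_a=t_b,\qquad t_a+t_b=t_c,\qquad t_at_b=t_c.$$
The indices within an equation are distinct, and in a product equation they differ from $1$. Coefficients are built by repeated doubling, and negative terms are moved to the other side. Over any commutative ring, the solutions of the new system are exactly the extensions of the solutions of the old one.

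Let $\mathcal S$ be in normal form, with no unknown indexed by $2$. Our index set $\{1,\dots,n\}$ consists of:

* the indices of the unknowns, and the index $2$;
* a new index $e'$ for each equation $e$ of the three forms above;
* a further new index $e''$ for each product equation $e$.

Call $1$, $2$ and all the $e'$ *marked*. Associate linear conditions and rectangles to the equations as follows.

| Equation $e$ | Linear conditions | Rectangles |
|---|---|---|
| $t_a=t_b$ | $A_{ae'}=A_{be'}$ | $\{a,b\}\times\{e'\}$ |
| $t_a+t_b=t_c$ | $A_{ae'}+A_{be'}=A_{ce'}$ | $\{a,c\}\times\{e'\}$ and $\{b,c\}\times\{e'\}$ |
| $t_at_b=t_c$ | $A_{ae'}=A_{1e''}$ and $A_{ce'}=A_{be''}$ | $\{a,1\}\times\{e',e''\}$ and $\{c,b\}\times\{e',e''\}$ |

Add a singleton rectangle for every position that occurs in no linear condition, except the positions $(i,i)$ with $i$ marked. This is a rectangle system.

The positions occurring in the linear conditions are off the diagonal, and each occurs in only one condition. Restricted to these positions, the rectangles in the table generate exactly the solutions of the conditions. Therefore:

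> A matrix over $G$ is admissible if and only if it satisfies the linear conditions and $A_{ii}$ is odd for every marked $i$.

**Lemma 4.** *(a) Suppose that a matrix $A=xy^T$ over a field satisfies the linear conditions, and that $A_{ii}\ne0$ for all marked $i$. Then $t_a=x_a/x_1$ solves $\mathcal S$.*

*(b) A solution of $\mathcal S$ in $\mathcal O$ gives an admissible matrix of rank one. An integer solution gives one with $A_{12}=1$.*

*Proof.* (a) The numbers $x_1$ and $y_{e'}$ are nonzero. Equations of the first two forms follow on dividing by $x_1y_{e'}$. For a product equation, the first condition gives $y_{e''}/y_{e'}=t_a$. The second then gives $t_c=t_bt_a$.

(b) Let $w$ be an odd common denominator of the solution, with $w=1$ for a solution in $\mathbb Z$ or $\mathbb Z_2$. Put $x_a=wt_a$ for each unknown, and $y_{e'}=w$ for each equation. For a product equation $t_at_b=t_c$, put $y_{e''}=wt_a$. Set all remaining coordinates of $x$ and $y$ equal to $1$. Then $xy^T$ has the required properties. ∎

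### Proof of Theorem A

If $A$ is admissible of rank one, Lemma 4(a) gives the solution $t_a=A_{a1}/A_{11}$. It lies in $\mathcal O$ because $A_{11}$ is odd. Lemma 4(b) gives the converse. Now apply Proposition 3. The statement about embeddings follows from Fact 3 with $P=\varnothing$. ∎

### Proof of Theorem B

(a) We first recall why $\mathrm{H10}(\mathbb Z_{(2)})$ and $\mathrm{H10}(\mathbb Q)$ are polynomial-time equivalent.

Given a system in normal form, substitute $t_a=u_a/v$ and multiply each equation by $v^2$. Add the equation
$$v=1+s_1^2+s_2^2+s_3^2+s_4^2.$$
By Lagrange's four-square theorem, a rational solution of the old system gives an integer solution of the new one. Every rational solution of the new system has $v\ne0$, so it gives a rational solution of the old one. This reduces $\mathrm{H10}(\mathbb Q)$ to $\mathrm{H10}(\mathbb Z_{(2)})$.

For the reverse reduction, use an observation of Julia Robinson (cf. [R]): a rational $t$ lies in $\mathbb Z_{(2)}$ if and only if $7t^2+2$ is a sum of three rational squares. Indeed, a positive rational fails to be such a sum exactly when it equals $4^ju$ for an integer $j$ and a 2-adic unit $u\equiv7\pmod8$. If $t\in\mathbb Z_{(2)}$, then $7t^2+2$ is $1$ modulo $8$ or $2$ modulo $4$. If $t$ has 2-adic valuation $-j<0$, then $4^j(7t^2+2)\equiv7\pmod8$.

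Theorem A now reduces $\mathrm{H10}(\mathbb Q)$ to $\mathbb Z$-embeddability in $M$.

Conversely, express the classes $y_\rho$ of Fact 2 in fixed generators of $H_k(M;\mathbb Z)$, with coefficient vector $u$. Then $\mathbb Z$-embeddability is equivalent to integer solvability of a system
$$q(u)=\nu+\sum_jn_j\delta_j.\tag{7}$$
Here $q$ is homogeneous quadratic, the $\delta_j$ are the elementary coboundaries, and the unknowns are $u$ and the $n_j$. The system is computable in polynomial time.

Suppose that (7) has a solution in $\mathbb Z_{(2)}$, with odd common denominator $w$. Then $wu$ is integral, and by (1),
$$q(wu)=w^2\nu+\sum_jw^2n_j\delta_j\in\nu+\Delta.$$
So (7) is solvable in $\mathbb Z$ if and only if it is solvable in $\mathbb Z_{(2)}$. This reduces $\mathbb Z$-embeddability to $\mathrm{H10}(\mathbb Z_{(2)})$, and hence to $\mathrm{H10}(\mathbb Q)$. For $k\ge3$, Fact 3 identifies $\mathbb Z$-embeddability with embeddability.

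(b) Fact 2 gives membership in NP: guess the classes $y_\rho$ and check the condition by linear algebra. Boolean satisfiability reduces to $\mathrm{H10}(\mathbb Z_2)$, so Theorem A gives NP-hardness. ∎

## 6. Proof of Theorem C

The scaling argument above prevents a $(k-1)$-connected manifold from distinguishing $\mathbb Z$ from $\mathbb Z_{(2)}$ in (7). We now add a summand that bounds the denominators.

**Proposition 5.** *Let $k\ge3$, and let $W$ be a closed connected oriented PL $2k$-manifold. Let $N_1,N_2\subset W$ be closed connected oriented $k$-submanifolds meeting transversally in $\mu$ points, with $N_1\cdot N_2\ne0$. Let $N_i'$ be the connected sum of $N_i$ with $\mu-1$ copies of $S^1\times S^{k-1}$. Suppose that, for $i=1,2$, maps $N_i'\to W$ represent only finitely many classes in $H_k(W;\mathbb Q)$.*

*Then $\mathrm{Embed}(W\#(S^k\times S^k))$ is undecidable.*

*Proof.* Put $M_0=S^k\times S^k$ and $M=W\#M_0$. Orient $N_2$ so that $N_1\cdot N_2=-d<0$. Choose classes in $H_k(M_0;\mathbb Z)$ satisfying (2), with $r=2$ and this $d$.

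The finiteness hypothesis has two consequences. First, the intersection number of any two maps $N_1'\to W$ and $N_2'\to W$ has absolute value at most a constant $\beta_0$. Second, spherical classes vanish in $H_k(W;\mathbb Q)$, because $N_1'$ maps to $S^k$ with every degree.

Fix $h\ge1$ with $2^h>\beta_0$. Given a polynomial system $\mathcal S_0$, add for each unknown $t$ a new unknown equal to $t^h$. Let $\mathcal S$ be the normal form of the result.

Take the rectangle system of §5 and delete the singleton $\{1\}\times\{2\}$. No remaining rectangle contains $(1,2)$. Construct $X$ and $K=X_R$ as in §4, for the manifold $M_0$. Finally, form $K'$ from $K$ by taking the connected sum of $\sigma_1^\circ$ with $N_1'$, and of $\tau_2^\circ$ with $N_2'$.

The complex $K'$ is computable from $\mathcal S_0$. We show that it embeds in $M$ if and only if $\mathcal S_0$ has an integer solution. The proposition then follows from the Davis–Putnam–Robinson–Matiyasevich theorem [Ma].

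**Suppose that $K'$ embeds in $M$.** Define $B$ as in §4, using the intersection form of $M$. Relations (5) and (6) still hold, since Lemmas 1 and 2(b) allow the added summands.

The orthogonal splitting $H_k(M)=H_k(W)\oplus H_k(M_0)$ gives $B=B^W+B^0$, with $\operatorname{rk}B^0\le2$. The cycles $z(\sigma_1)$ and $z(\tau_2)$ are represented by maps of $N_1'$ and $N_2'$. All the other cycles defining $B$ are spherical. Hence $B^W$ vanishes except possibly for the entry
$$\beta=B^W_{11,21},\qquad |\beta|\le\beta_0.$$
We have $B_{11,21}=dC_{12}=0$. So $B^0$ agrees with $B$, except that $B^0_{11,21}=-\beta$.

The rank argument following (6) applies to $B^0$, since it uses only the rank bound, the diagonal blocks, and zero entries that have not changed. It shows that
$$A_{ij}=B^0_{i1,j1}/d\qquad(i,j\le n)$$
is a rational matrix of rank one which agrees with an admissible matrix outside position $(1,2)$. In particular, $A$ satisfies the linear conditions and has odd diagonal entries at the marked indices.

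Write $A=xy^T$. The indices $1$ and $2$ are marked, so $x_1,y_2\ne0$. Therefore $\beta=-dx_1y_2\ne0$. Lemma 4(a) gives a solution of $\mathcal S$ with
$$t_a=\frac{x_a}{x_1}=\frac{dA_{a2}}{dA_{12}}\in\frac1\beta\,\mathbb Z.$$
For each original unknown $t$, the denominator of $t^h$ is thus at most $\beta_0<2^h$. So $t$ is an integer.

**Suppose that $\mathcal S_0$ has an integer solution.** Lemma 4(b) gives a rank-one matrix with $A_{12}=1$. It has the form (3) for our smaller rectangle system, plus an extra $1$ in position $(1,2)$.

Apply Steps 1 and 2 of §4 to this matrix. They give a generic map $X\to M_0$ in which $\sigma_1^\circ$ and $\tau_2^\circ$ have intersection number $d$, and all other pairs in $R$ have intersection number zero. The proof of Lemma 1 turns it into a generic map $K\to M_0$. Exactly one pair of disjoint simplices has nonzero intersection number, and that number is $d$.

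Add cancelling pairs of double points between these two simplices by finger moves. We can then choose a set $P$ of $\mu$ of their double points, matched with the points of $N_1\cap N_2$ so that matched points have opposite signs. The signs in $P$ sum to $d$, so the remaining signs sum to zero. By Fact 3, there is a PL map $g:K\to M_0$ which is injective apart from the transverse double points in $P$.

Choose small standard balls around the points of $P$ in $M_0$, and around the points of $N_1\cap N_2$ in $W$. Each contains two transverse $k$-discs. Identify matched balls so that the discs of $\sigma_1^\circ$ and $\tau_2^\circ$ go to those of $N_1$ and $N_2$ respectively, with both orientations reversed. Since the signs are opposite, the ambient orientation is reversed too.

In each manifold, join the $\mu$ balls in a chain by $\mu-1$ thin solid tubes with corresponding feet. Choose the tubes to miss $g(K)$ and $N_1\cup N_2$. This gives one ball in each manifold. The identifications extend over the tubes, because they all reverse the ambient orientation. Remove the interiors of the two balls and glue their boundaries by this identification. The result is $W\#M_0=M$.

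All double points have been removed. The remaining parts of $g(K)$, $N_1$ and $N_2$ join to form an embedded polyhedron. In it, $N_1$ is joined to $\sigma_1^\circ$ along $\mu$ boundary spheres, compatibly with orientations. This amounts to a connected sum with $N_1'$. The same holds for $N_2$ and $\tau_2^\circ$. So the embedded polyhedron is $K'$. ∎

It remains to find manifolds $W$ satisfying the hypotheses of Proposition 5.

**An example for every $k\ge3$.** By Millson and Raghunathan [MR], there is a closed connected oriented hyperbolic $2k$-manifold $W$ with $H_k(W;\mathbb Q)\ne0$. Poincaré duality gives two integral classes with nonzero intersection number. By Thom [T, Chapter II], nonzero multiples of them are represented by smooth oriented submanifolds. Make each connected by tubing, make them transverse, and triangulate compatibly. This gives $N_1$ and $N_2$.

Finiteness follows from the Gromov–Thurston straightening argument [Gr]. Let $N$ be a fixed triangulated closed oriented $k$-manifold. The image of its fundamental cycle under any map to $W$ is homologous to a cycle with the same number of geodesic simplices. Geodesic $k$-simplices in hyperbolic space have uniformly bounded volume for $k\ge2$. So each closed $k$-form on $W$ has bounded integrals over all these cycles. Their classes form a bounded subset of the integral lattice in $H_k(W;\mathbb R)$, and such a subset is finite.

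**A simply connected example.** Arkowitz and Lupton [AL, Example 5.1] constructed a minimal Sullivan algebra with only finitely many homotopy classes of endomorphisms. It is the minimal model of a closed simply connected smooth $208$-manifold $N$ [CL, Theorem 6.8]. Thus self-maps of $N$ induce only finitely many endomorphisms of $H^*(N;\mathbb Q)$.

By the Künneth formula, maps $N\to N\times N$ induce only finitely many homomorphisms in rational cohomology. Take $W=N\times N$, $N_1=N\times\{*\}$ and $N_2=\{*\}\times N$. Here $\mu=1$, so Proposition 5 applies. The manifold
$$(N\times N)\#(S^{208}\times S^{208})$$
is closed and simply connected. This proves Theorem C. ∎
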